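\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\bm{\pi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How Weak Is Nature's Signal?\\ A Short Proof and a Correction of the $1/\sqrt n$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A decision-maker forms beliefs from $n$ signals whose quality Nature chooses so as to maximize her regret. The main theorem of \citet{CLL} says that equilibrium regret does not vanish, and that the most informative experiment in Nature's support has strength $\Theta(1/\sqrt n)$. We give a short treatment that uses only finite-sample inequalities. One correction is unavoidable: the upper bound on the support is false as stated, as an example with four signal values shows. Under the hypotheses of the original proof, we establish the non-vanishing regret, the lower bound, and a Gaussian tail bound in place of the upper bound. The entire original conclusion follows under one more condition, which is automatic for binary signals and for families with monotone likelihood ratios.
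\end{abstract}

\section{Introduction}

More data need not make inference easy when the quality of the data is in doubt. \citet{CLL}, henceforth CLL, formalize this point as a zero-sum game. A decision-maker (DM) commits to a rule that turns $n$ signals into a belief about a binary state. Nature selects the experiment that generates the signals. The DM's loss is her regret relative to an Oracle who knows the experiment.

The main result of CLL, their Theorem~5, makes three claims about every equilibrium, for any finite signal space and any Bregman regret. Regret is bounded away from zero. Nature's support contains an experiment whose two signal distributions are at least a constant times $1/\sqrt n$ apart. And it contains no experiment in which they are more than a constant times $1/\sqrt n$ apart.

The third claim is the difficult one. The original argument has the DM discard all experiments far from the realized one. A Bayesian can be relied on to do this only if her prior gives enough weight to experiments near the realized one, and membership in the support guarantees no such weight. This gap cannot be closed under the stated hypotheses. We exhibit a model in which every equilibrium, for every $n$, puts positive weight on one fixed informative experiment.

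We therefore do not prove the theorem as printed. We prove its first two claims, and we prove the third in two forms. Under the hypotheses that CLL use, Nature's probability of exceeding strength $T/\sqrt n$ is at most $Ce^{-cT^2}$. If the feasible experiments also agree on which signals favor which state, in a sense we call \emph{alignment}, this probability is exactly zero for large $T$, as CLL assert.

The proof is short because it never asks which experiment the DM believes she faces. Regret is at most a constant times the expected square root of her odds against the true state, and both upper bounds come from applying the Cauchy--Schwarz inequality to that quantity. We need no limit theorem, no expansion of the Kullback--Leibler divergence, and no result of CLL.

\section{Model}\label{sec:model}

\subsection{Primitives}

The state is $\theta\in\{0,1\}$, with prior probabilities $\mu_1=\mu\in(0,1)$ and $\mu_0=1-\mu$. Signals lie in a finite set $\cS$. An experiment $\bp=(\pi_1,\pi_0)$ specifies a signal distribution for each state. Its \emph{strength} is
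\[
d(\bp)=\|\pi_1-\pi_0\|,
\]
where $\|\cdot\|$ always denotes the $\ell_1$ norm. The feasible set $\Pi$ is compact and has exactly one element of strength zero, $\bp^0=(\pi^0,\pi^0)$. Write $D$ for the Kullback--Leibler divergence. We maintain three assumptions.

\begin{assumption}[Orientation]\label{a:or}
$D(\pi_\theta\|\pi'_\theta)\le D(\pi_\theta\|\pi'_{1-\theta})$ for all $\bp,\bp'\in\Pi$ and both $\theta$.
\end{assumption}

\begin{assumption}[Full support]\label{a:fs}
$m:=\min_s\pi^0(s)>0$.
\end{assumption}

\begin{assumption}[Richness]\label{a:ri}
There are $r,\bar r>0$ such that, for every $n$, some $\bp\in\Pi$ has $d(\bp)\ge r/\sqrt n$ and $\|\pi_\theta-\pi^0\|\le\bar r/\sqrt n$ for both $\theta$.
\end{assumption}

CLL state the first assumption and use the other two in their proof. Their expansion of $D$ requires full support. Their Step~3 takes $(\pi^0+c/\sqrt n,\,\pi^0-c/\sqrt n)$ to be feasible for a fixed vector $c\neq0$, which is a special case of richness.\footnote{It is enough to check richness for large $n$: after adjusting $r$ and $\bar r$, any informative experiment serves for the finitely many remaining $n$.} Some such condition is needed, since regret is zero when $\Pi=\{\bp^0\}$.

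\subsection{The Robust Learning Problem}

The DM sees the vector $K$ of signal counts from $n$ conditionally independent draws. Let $P^{\bp}_\theta$ be the law of $K$ in state $\theta$, and $\E^{\bp}_\theta$ the corresponding expectation. Let $\E^{\bp}$ average over the state as well. For $\bp^0$ we write $P^0$ and $\E^0$. The Oracle's belief is
\[
q_{\bp}(K)=\frac{\mu_1P_1^{\bp}(K)}{\mu_1P_1^{\bp}(K)+\mu_0P_0^{\bp}(K)}.
\]
The DM chooses a rule $a(K)\in[0,1]$, and Nature chooses $\sigma\in\Delta(\Pi)$.

\subsection{Regret and Equilibrium}

Let $G:[0,1]\to\mathbb R$ be strictly convex and continuously differentiable. Its Bregman divergence $B_G(p\|a)=G(p)-G(a)-(p-a)G'(a)$ is continuous, is positive when $p\ne a$, and satisfies
\begin{equation}\label{eq:lip}
B_G(p\|a)\le L\,|p-a|,\qquad L:=G'(1)-G'(0).
\end{equation}
Regret is $R(a,\bp)=\E^{\bp}B_G\bigl(q_{\bp}(K)\,\|\,a(K)\bigr)$, and $R(a,\sigma)$ is its average under $\sigma$. An \emph{equilibrium} is a pair $(a_n,\sigma_n)$ such that
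\begin{equation}\label{eq:saddle}
R(a_n,\bp)\ \le\ V_n:=R(a_n,\sigma_n)\ \le\ R(a,\sigma_n)\qquad\text{for all }\bp\in\Pi\text{ and all rules }a.
\end{equation}
In particular, $R(a_n,\bp)=V_n$ for $\sigma_n$-almost every $\bp$. Let $\Pi_n$ be the support of $\sigma_n$. In this notation, Theorem~5 of CLL asserts that $V_n$ is bounded away from zero and that $\sup_{\Pi_n}d=\Theta(1/\sqrt n)$.

\section{Special Case: MSE with Two Binary Messages}\label{sec:example}

We begin with the example that shows what must be corrected. Take $\mu=\frac12$ and $G(p)=p^2$, so that regret is mean-squared error (MSE). A signal is a pair of messages, $\cS=\{0,1\}^2$. Under the experiment $\bp(p_1,p_2)$, the messages are independent given the state, and message $j$ equals the state with probability $p_j$. Let
\[
\Pi^\dagger=\bigl\{\bp(p,\tfrac12):\tfrac12\le p\le\tfrac34\bigr\}\cup\{\bar\bp\},\qquad \bar\bp=\bp(\tfrac12,\tfrac34).
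\]
Either the first message has unknown precision and the second is noise, or the first is noise and the second has precision $\frac34$.

\begin{proposition}\label{prop:example}
The set $\Pi^\dagger$ satisfies all the assumptions of Section~\ref{sec:model}. For every $n$ an equilibrium exists, and every equilibrium gives $\bar\bp$ positive probability. Hence $\sup_{\Pi_n}d\ge d(\bar\bp)=1$ for all $n$.
\end{proposition}

\begin{proof}
See Appendix~\ref{pf:example}.
\end{proof}

If Nature never used $\bar\bp$, the DM would ignore the second message, and Nature would then gain by switching to $\bar\bp$. A very small weight on $\bar\bp$ is enough to make the DM pay attention, but a weight of zero is not.\footnote{The isolation of $\bar\bp$ plays no role. Adding $\bp(\frac34,p)$ and $\bp(p,\frac34)$ for $p\in[\frac12,\frac34]$ makes the feasible set connected. The same proof then shows that Nature gives positive probability to $\{p_2>\frac12\}$, where $d\ge1$.}

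\section{General Case: Bregman Divergence and Finite Signals}

\subsection{General Setup}

In the example, the evidence produced by $\bar\bp$ is orthogonal to the evidence that the weak experiments look for. The next condition excludes this. For experiments $\bp$ and $\bp'$, write
\[
u_\theta=\pi_\theta-\pi^0,\qquad u'_\theta=\pi'_\theta-\pi^0,\qquad \ip{u}{u'}=\sum_s\frac{u(s)u'(s)}{\pi^0(s)}.
\]

\begin{definition}
The set $\Pi$ is \emph{aligned} if there is $\kappa>0$ such that, for all $\bp,\bp'\in\Pi$ and both $\theta$,
\begin{equation}\label{eq:align}
\ip{u_\theta}{u'_{1-\theta}}\le0\qquad\text{and}\qquad\ip{u_\theta}{u'_\theta}\ge\kappa\,\|u_\theta\|\,\|u'_\theta\|.
\end{equation}
\end{definition}

When a signal is drawn from $\pi_\theta$, the likelihood ratio of $\pi'_{\theta'}$ against noise has mean $1+\ip{u_\theta}{u'_{\theta'}}$. Alignment thus says that, on average and relative to noise, data support the true state and do not support the false one, whichever feasible experiment is used to read them. The set $\Pi^\dagger$ satisfies \eqref{eq:align} with $\kappa=0$, so the requirement $\kappa>0$ cannot be dropped.

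\begin{proposition}\label{prop:aligned}
The set $\Pi$ is aligned in each of the following cases.
\begin{enumerate}
\item The signals can be ordered so that $\pi_1/\pi^0$ is nondecreasing and $\pi_0/\pi^0$ is nonincreasing for every $\bp\in\Pi$.
\item Signals are binary.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{pf:aligned}.
\end{proof}

CLL motivate orientation by the wish that high signals should point to state~$1$. Case~1 is the monotone likelihood ratio form of that wish.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:or}--\ref{a:ri}, there are $c,C>0$ such that the following hold for every $n$ and every equilibrium.
\begin{enumerate}
\item \textbf{Regret:} $V_n\ge c$.
\item \textbf{Lower bound:} $\sigma_n(d>c/\sqrt n)\ge c$. In particular, $\sup_{\Pi_n}d\ge c/\sqrt n$.
\item \textbf{Upper bound in probability:} $\sigma_n(d>T/\sqrt n)\le Ce^{-cT^2}$ for all $T>0$.
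\item \textbf{Upper bound on the support:} if $\Pi$ is aligned, then $\|\pi_\theta-\pi^0\|\le C/\sqrt n$ for all $\bp\in\Pi_n$ and both $\theta$. Consequently,
\[
\sup_{\bp\in\Pi_n}\|\pi_1-\pi_0\|=\Theta(1/\sqrt n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{pf:main}.
\end{proof}

Parts 1, 2 and 4 give the whole conclusion of CLL's theorem. Without alignment, parts 2 and 3 still give
\[
\Bigl(\int d^{\,k}\,\mathrm d\sigma_n\Bigr)^{1/k}=\Theta(1/\sqrt n)\qquad\text{for every }1\le k<\infty.
\]
The original claim is the case $k=\infty$, and Proposition~\ref{prop:example} shows that this case can fail. In that example, part 3 implies that the weight on $\bar\bp$, although positive, is exponentially small in $n$.

\subsection{Proof Intuition}

The four steps of the proof correspond to the four parts of the theorem.

\paragraph{Why does regret persist, and why is Nature's signal not weaker?}
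Low regret against noise requires staying near the prior. Low regret against an experiment of strength $1/\sqrt n$ requires leaving it. The two experiments generate overlapping data, so no rule does both. If Nature used only much weaker experiments, reporting the prior would cost almost nothing.

\paragraph{Why are strong experiments rare?}
By orientation, a strong experiment in one state cannot resemble any feasible experiment in the other state. The regret that Nature collects from all strong experiments together is therefore small. In equilibrium that amount equals $V_n$ times their probability, so their probability is small.

\paragraph{Why are they absent under alignment?}
We now know that Nature puts substantial weight on experiments of strength comparable to $1/\sqrt n$. Under alignment, these experiments alone lead the DM to read any strong experiment correctly. A strong experiment then pays Nature less than $V_n$.

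\section{Related Literature}

\subsection{Minimax Regret and Belief Formation}

The model, the $1/\sqrt n$ rate and the statement we examine are due to CLL. We know of no other proof or correction of their theorem. We keep two of their ideas: pairing noise with one local experiment to bound regret from below, and using the constant rule against weak experiments. Our Steps 1 and 2 make these ideas quantitative. Steps 3 and 4 replace their argument for the upper bound.

Regret under a scoring rule, measured against a forecaster who knows the information structure, also appears in \citet{ABS}. The link between proper scores and convex functions is from \citet{Savage}. \citet{KLQ} identify a least favorable prior for a Gaussian treatment choice problem by guessing and verifying it. Our argument locates Nature's strategy without solving for it.

\subsection{Testing Methods in Asymptotic Statistics}

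The tools are classical. Step 1 is a version of the two-point method of \citet{LeCam}, and Step 3 bounds a Hellinger affinity by the errors of a test. Controlling a posterior through a test and a lower bound on prior mass goes back to \citet{Schwartz}; see also \citet{GGV}. In that literature the prior mass condition is a hypothesis. Here the prior is Nature's strategy, so the mass used in Step 4 has to be derived from equilibrium. It sits near $\bp^0$, and need not be near the experiment that generates the data.

\section{Conclusion}

The $1/\sqrt n$ rate found by CLL governs Nature's equilibrium play in every model that satisfies the hypotheses of their proof. In general it describes where Nature puts its probability. For aligned families, including all such models with binary signals, it also bounds every point of the support. We do not claim that alignment is necessary, and we leave open the exact description of the feasible sets for which the support collapses.

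\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:example}}\label{pf:example}

\begin{proof}
The set $\Pi^\dagger$ is compact, and its only uninformative element is uniform on $\cS$. The experiments $\bp(\frac12+\frac1{4\sqrt n},\frac12)$ give richness, in exactly the form that CLL use. For $\bp=\bp(p_1,p_2)$ and $\bp'=\bp(p'_1,p'_2)$,
\[
D(\pi_\theta\|\pi'_{1-\theta})-D(\pi_\theta\|\pi'_\theta)=\sum_{j=1}^2(2p_j-1)\log\frac{p'_j}{1-p'_j}\ \ge\ 0,
\]
which is orientation. Regret is continuous, convex in $a$ and linear in $\sigma$, and both strategy sets are compact and convex. An equilibrium therefore exists by the minimax theorem \citep{Sion}.

Let $w>0$ be the variance of the Oracle's belief under $\bar\bp$. It is also the variance under $\bp(\frac34,\frac12)$. Messages of precision $p\in[\frac12,\frac34]$ arise from messages of precision $\frac34$ by independent random flips. The belief at precision $p$ is then a conditional expectation of the belief at precision $\frac34$, so its variance is at most $w$. Thus the constant rule $\frac12$ has regret at most $w$ throughout $\Pi^\dagger$, and $V_n\le w$.

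Suppose $\sigma_n(\{\bar\bp\})=0$. Every $K$ has positive probability, so the best reply $a_n$ is the posterior under $\sigma_n$, and it depends only on the first messages. Under $\bar\bp$ these are independent of the second messages, which determine $q_{\bar\bp}$. Since $q_{\bar\bp}$ has mean $\frac12$,
\[
w+\E^{\bar\bp}\bigl(a_n-\tfrac12\bigr)^2=R(a_n,\bar\bp)\le V_n\le w.
\]
Hence $a_n\equiv\frac12$ and $V_n=w>0$. Positive regret for this rule requires $\sigma_n$ to give positive probability to $\{p>\frac12\}$. But then the posterior exceeds $\frac12$ when all first messages equal $1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:aligned}}\label{pf:aligned}

\begin{proof}
\emph{Case 1.} The functions $f=u_\theta/\pi^0$ and $g=u'_{\theta'}/\pi^0$ are monotone and have mean zero under $\pi^0$. Their covariance is
\[
\ip{u_\theta}{u'_{\theta'}}=\sum_{s<s'}\pi^0(s)\pi^0(s')\bigl(f(s')-f(s)\bigr)\bigl(g(s')-g(s)\bigr).
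\]
If $\theta'\ne\theta$, every term is nonpositive. If $\theta'=\theta$, every term is nonnegative, and the term formed by the lowest and highest signals is at least $m^2\max|f|\max|g|\ge m^2\|u_\theta\|\|u'_\theta\|$. So \eqref{eq:align} holds with $\kappa=m^2$.

\emph{Case 2.} By Assumptions \ref{a:fs} and \ref{a:ri}, some informative $\bp'\in\Pi$ has full support in both states. Put $\lambda=\log(\pi'_1/\pi'_0)$, and label the signals so that $\lambda(h)>\lambda(l)$. Orientation says that $\sum_s\pi_1(s)\lambda(s)\ge0\ge\sum_s\pi_0(s)\lambda(s)$ for every $\bp\in\Pi$. Taking $\bp=\bp^0$ gives $\sum_s\pi^0(s)\lambda(s)=0$. Therefore $\pi_1(h)\ge\pi^0(h)\ge\pi_0(h)$ for every $\bp\in\Pi$, and Case 1 applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

For distributions $p,p'$ on a finite set, let $\rho(p,p')=\sum\sqrt{pp'}$. We use the textbook inequalities \citep[Section~2.4]{Tsybakov}
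\begin{gather}
\tfrac12\|p-p'\|^2\le D(p\|p')\le\sum(p-p')^2/p',\label{eq:pinsker}\\
2(1-\rho)\le\|p-p'\|\le2\sqrt{1-\rho^2}.\label{eq:lecam}
\end{gather}
The likelihood ratio of $K$ is the product of the likelihood ratios of the $n$ draws. Passing from one signal to $K$ therefore multiplies $D$ by $n$ and raises $\rho$ to the power $n$. If $K$ counts $n$ draws from $p$, the inequality of \citet{Hoeffding} and a union bound over subsets of $\cS$ give
\begin{equation}\label{eq:hoeffding}
\Pr\bigl(\|K/n-p\|\ge\delta\bigr)\le2^{|\cS|}e^{-n\delta^2/2}.
\end{equation}
Finally, the definition of $q_{\bp}$ gives
\begin{equation}\label{eq:move}
\E^{\bp}|q_{\bp}-\mu|=\mu_1\mu_0\,\|P_1^{\bp}-P_0^{\bp}\|.
\end{equation}

\subsubsection*{Preliminary Lemmas}

\begin{lemma}[Separation]\label{lem:sep}
There is $\gamma>0$ such that, for all $\bp,\bp'\in\Pi$, both $\theta$ and all $n$,
\[
\text{\rm(a)}\quad\|\pi_\theta-\pi'_{1-\theta}\|\ge\gamma\,d(\bp),\qquad\qquad
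\text{\rm(b)}\quad\|P_1^{\bp}-P_0^{\bp}\|\le\sqrt n\,d(\bp)/\gamma.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ and write $p=\pi'_{1-\theta}$. Orientation gives $D(p\|\pi_{1-\theta})\le D(p\|\pi_\theta)$, so by \eqref{eq:pinsker},
\begin{equation}\label{eq:tri}
d(\bp)\le\|p-\pi_\theta\|+\|p-\pi_{1-\theta}\|\le2\sqrt{2D(p\|\pi_\theta)}.
\end{equation}
If $\min_s\pi_\theta(s)>m/2$, then $D(p\|\pi_\theta)\le2\|p-\pi_\theta\|^2/m$. This yields (a) with $\gamma=\sqrt m/4$. Taking $\bp'=\bp$, it also yields (b), because $\|P_1^{\bp}-P_0^{\bp}\|^2\le2nD(\pi_{1-\theta}\|\pi_\theta)$.

The pairs $(\bp,\bp')$ with $\min_s\pi_\theta(s)\le m/2$ form a compact set. On it $d(\bp)>0$, so $p\ne\pi_\theta$ by \eqref{eq:tri}. Hence $\|p-\pi_\theta\|\ge\delta$ there for some $\delta>0$, and in particular $d(\bp)\ge\delta$. Distances between distributions are at most $2$, so (a) and (b) hold there with $\gamma=\delta/2$. Take the smallest of these constants over the two cases and the two states.
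\end{proof}

Fix an equilibrium, and let $M_\theta=\int P^{\bp}_\theta\,\mathrm d\sigma_n(\bp)$ be the law of $K$ in state $\theta$ when Nature plays $\sigma_n$.

\begin{lemma}[Regret and the odds against the truth]\label{lem:odds}
For every $\bp\in\Pi$,
\[
R(a_n,\bp)\le L\sum_{\theta}\E^{\bp}_\theta\sqrt{M_{1-\theta}/M_\theta},
\]
where the ratio is read as $+\infty$ if $M_\theta=0$.
\end{lemma}

\begin{proof}
The function $B_G(p\|a)-G(p)$ is affine in $p$, and $q_{\bp}$ is the mean of $\theta$ given $K$. Hence
\[
R(a,\bp)=\E^{\bp}B_G(\theta\|a)-\E^{\bp}\bigl[G(\theta)-G(q_{\bp})\bigr].
\]
The subtracted term is nonnegative and does not depend on $a$. So $a_n$ minimizes the expectation of $B_G(\theta\|a(K))$ under $\sigma_n$. By the same identity, applied with the posterior under $\sigma_n$ in place of $q_{\bp}$, the rule $a_n$ equals that posterior wherever it is defined. Where $M_\theta>0$, the AM--GM inequality now gives
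\[
\mu_\theta|\theta-a_n|=\frac{\mu_1\mu_0M_{1-\theta}}{\mu_1M_1+\mu_0M_0}\le\sqrt{M_{1-\theta}/M_\theta}.
\]
Combine this with $R(a_n,\bp)\le\E^{\bp}B_G(\theta\|a_n)\le L\,\E^{\bp}|\theta-a_n|$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

\begin{proof}
Write $t(\bp)=\sqrt n\,d(\bp)$. No constant below depends on $n$ or on the equilibrium.

\medskip\noindent\textbf{Step 1: Positive regret.}
Take $\bp$ from Assumption~\ref{a:ri}. By \eqref{eq:lecam}, $\rho(P_1^{\bp},P_0^{\bp})\le(1-d(\bp)^2/4)^{n/2}\le e^{-r^2/8}$. By \eqref{eq:move} and \eqref{eq:lecam},
\[
\E^{\bp}|q_{\bp}-\mu|\ge\alpha:=2\mu_1\mu_0\bigl(1-e^{-r^2/8}\bigr).
\]
Also $\E^0[(P^{\bp}_\theta/P^0)^2]=(1+\ip{u_\theta}{u_\theta})^n\le\Lambda:=e^{\bar r^2/m}$. The triangle inequality, Cauchy--Schwarz and $|\mu-a_n|\le1$ give
\[
\alpha\le\E^{\bp}|q_{\bp}-a_n|+\E^{\bp}|\mu-a_n|\le\E^{\bp}|q_{\bp}-a_n|+\bigl(\Lambda\,\E^0|\mu-a_n|\bigr)^{1/2}.
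\]
Fix $\xi>0$ with $2\xi+\sqrt{2\Lambda\xi}<\alpha$. Then one of the two expectations on the right exceeds $2\xi$. Let $b>0$ be the minimum of $B_G(p\|a)$ over $|p-a|\ge\xi$, so that $|p-a|\le\xi+B_G(p\|a)/b$ everywhere. It follows that $R(a_n,\bp)$ or $R(a_n,\bp^0)$ exceeds $v:=\xi b$. By \eqref{eq:saddle}, $V_n\ge v$.

\medskip\noindent\textbf{Step 2: Lower bound.}
By \eqref{eq:lip}, \eqref{eq:move} and Lemma~\ref{lem:sep}(b), the constant rule $\mu$ has regret at most $L\min\{1,t(\bp)/\gamma\}$ at any $\bp$. With $\varepsilon:=\gamma v/(2L)$, we get from \eqref{eq:saddle} that
\[
v\le R(\mu,\sigma_n)\le v/2+L\,\sigma_n(t>\varepsilon).
\]
So $\sigma_n(t>\varepsilon)\ge2\beta$, where $\beta:=v/(4L)$.

\medskip\noindent\textbf{Step 3: Upper bound in probability.}
Let $F=\{t>T\}$ and $M^F_\theta=\int_FP^{\bp}_\theta\,\mathrm d\sigma_n\le M_\theta$. Regret equals $V_n\ge v$ almost everywhere, so integrating Lemma~\ref{lem:odds} over $F$ gives
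\begin{equation}\label{eq:far}
v\,\sigma_n(F)\le L\sum_\theta\sum_K\sqrt{M^F_\theta(K)\,M_{1-\theta}(K)}.
\end{equation}
(Counts with $M_\theta(K)=0$ contribute nothing, since $P^{\bp}_\theta(K)=0$ for almost every $\bp$.)

Fix $\theta$ and put $\delta=\gamma T/(2\sqrt n)$. Let $H$ be the set of $K$ such that $\|K/n-\pi_\theta\|<\delta$ for some $\bp\in F$. If $K\notin H$, then $K/n$ is at distance at least $\delta$ from $\pi_\theta$ for every $\bp\in F$. If $K\in H$, then by Lemma~\ref{lem:sep}(a), $K/n$ is at distance at least $\delta$ from $\pi'_{1-\theta}$ for every $\bp'\in\Pi$. By \eqref{eq:hoeffding}, both $M^F_\theta(H^c)$ and $M_{1-\theta}(H)$ are therefore at most $\eta:=2^{|\cS|}e^{-\gamma^2T^2/8}$. Cauchy--Schwarz on $H$ and on $H^c$ bounds the inner sum in \eqref{eq:far} by $2\sqrt\eta$. Hence
\[
\sigma_n(t>T)\le\frac{4L}{v}\,2^{|\cS|/2}\,e^{-\gamma^2T^2/16}.
\]

\medskip\noindent\textbf{Step 4: Upper bound on the support.}
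Let $\Pi$ be aligned. By Steps 2 and 3, there is $T_0$ such that $A=\{\varepsilon<t\le T_0\}$ has $\sigma_n(A)\ge\beta$. We may assume $\sqrt n\ge2T_0/m$, since smaller $n$ are covered by enlarging $C$. For every $\bp'\in\Pi$, alignment gives $\ip{u'_1}{u'_0}\le0$, and so
\begin{equation}\label{eq:close}
\ip{u'_\theta}{u'_\theta}\le\ip{u'_1-u'_0}{u'_1-u'_0}\le d(\bp')^2/m.
\end{equation}

Fix any $\bp\in\Pi$ and a state $\theta$. We compare each of $M_{1-\theta}$ and $M_\theta$ with $P^0$. For the false state, $1+\ip{u_\theta}{u'_{1-\theta}}=\sum_s\pi_\theta\pi'_{1-\theta}/\pi^0$ lies in $[0,1]$. Thus
\begin{equation}\label{eq:false}
\E^{\bp}_\theta\frac{M_{1-\theta}}{P^0}=\int\bigl(1+\ip{u_\theta}{u'_{1-\theta}}\bigr)^n\,\mathrm d\sigma_n(\bp')\le1.
\end{equation}
For the true state, take $\bp'\in A$ and write $\pi'_\theta=(1+g)\pi^0$. By \eqref{eq:close}, $|g|\le T_0/(m\sqrt n)\le\frac12$, so $1/(1+g)\le1-g+2g^2$. By alignment, and Lemma~\ref{lem:sep}(a) with $\bp^0$ as the second experiment,
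\[
\sum_s\pi_\theta(s)g(s)=\ip{u_\theta}{u'_\theta}\ge\kappa\gamma^2d(\bp)\,d(\bp')\ge\kappa\gamma^2\varepsilon\,t(\bp)/n.
\]
Therefore
\[
\E^{\bp}_\theta\frac{P^0}{P^{\bp'}_\theta}=\Bigl(\sum_s\frac{\pi_\theta(s)}{1+g(s)}\Bigr)^n\le\Delta(\bp):=\exp\bigl(2T_0^2/m^2-\kappa\gamma^2\varepsilon\,t(\bp)\bigr).
\]
Since $M_\theta\ge\int_AP^{\bp'}_\theta\,\mathrm d\sigma_n>0$, Jensen's inequality gives $1/M_\theta\le\sigma_n(A)^{-2}\int_A(1/P^{\bp'}_\theta)\,\mathrm d\sigma_n$. Thus
\begin{equation}\label{eq:true}
\E^{\bp}_\theta\frac{P^0}{M_\theta}\le\frac{\Delta(\bp)}{\beta}.
\end{equation}
Lemma~\ref{lem:odds}, Cauchy--Schwarz, \eqref{eq:false} and \eqref{eq:true} now yield
\[
R(a_n,\bp)\le2L\sqrt{\Delta(\bp)/\beta}.
\]
The right side is below $v\le V_n$ once $t(\bp)$ exceeds a constant $T_1$. So the relatively open set $\{t>T_1\}$ has $\sigma_n$-probability zero and does not meet $\Pi_n$. On $\Pi_n$, Cauchy--Schwarz and \eqref{eq:close} give $\|u_\theta\|\le\ip{u_\theta}{u_\theta}^{1/2}\le T_1/\sqrt{mn}$. Together with Step 2, this proves part 4.
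\end{proof}

\begin{remark}[Logarithmic score]
The logarithmic score, a leading example in CLL, falls outside the hypotheses above because $G'$ is unbounded. The proof covers it with $L=1/(\mu_1\mu_0)$. In Lemma~\ref{lem:odds}, use $B_G(\theta\|a_n)=\log(1+x)\le\sqrt x$, where $x=\mu_{1-\theta}M_{1-\theta}/(\mu_\theta M_\theta)$. In Step 1, take $b=2\xi^2$, and in Step 2 use $B_G(q\|\mu)\le L(q-\mu)^2$; both follow from \eqref{eq:pinsker}. The function $G$ enters nowhere else.
\end{remark}

\end{document}
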